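\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\bt}{\mathbf t}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hev}{\widehat{\mathrm{ev}}}
\newcommand{\bI}{\bar IY}

\begin{document}

\title{A short proof of Shoemaker's mirror theorem for GLSMs}
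\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shoemaker proved that a derivative of the big $I$-function of
$[V\sslash_\theta G]$ gives an $I$-function for the gauged linear sigma model
$(V,G,\theta,w)$ whenever it is of compact type. We give a simpler proof. The
derivative is a limit of graph space integrals of $(\psi/z)^n$, and one divisor
relation turns this limit into the $S$-operator. The argument computes no
normal bundle of a fixed locus and does not use unitarity of $S$. We also
recover the explicit toric formula, from a criterion for compact type that
holds for every reductive group.
\end{abstract}

\maketitle

\section{Introduction}

A gauged linear sigma model (GLSM) is a GIT quotient
$Y=[V\sslash_\theta G]$ of a graded vector space, equipped with a homogeneous
function $w$. Its curve counting invariants, constructed by
Fan--Jarvis--Ruan \cite{FJR}, generalize both FJRW theory and the
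Gromov--Witten theory of complete intersections. Shoemaker \cite{Sh} obtained
generating functions for these invariants in genus zero by differentiating
the big $I$-function $\II^Y$ of quasimap theory \cite{CK2,CCK}. This paper
gives a simpler proof of that result, in the same generality.

\subsection{A mirror theorem for GLSMs}

The genus zero, $0^+$-stable invariants with two heavy markings and any number
of light markings form an operator $S^Y$ in quasimap theory, and an operator
$S^{(Y,w)}$ for the GLSM. A \emph{GLSM $I$-function} is the image under
$S^{(Y,w)}$ of a series with no negative powers of $z$. The two state spaces
are compared by a linear map $\sigma^w$, defined on the compact type part of
$H^*_{CR}(Y)$. Its existence is a standing assumption in \cite{Sh} and here
(Assumption~\ref{a:split}). The main theorem is \cite[Theorem~1.3]{Sh}.

\begin{theorem}[Theorem~\ref{t:main}]\label{t:A}
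Let $(V,G,\theta,w)$ be a GLSM and let $\rho\in H^*([V/G])$. If
$z\partial_\rho\II^Y$ is of compact type, then
$\sigma^w(z\partial_\rho\II^Y)$ is a GLSM $I$-function.
\end{theorem}

The next result supplies a suitable $\rho$. Let $V_0$ be the degree zero part
of $V$, and let $\Gamma$ be the group generated by $G$ and the grading torus.

\begin{theorem}[Corollaries~\ref{c:general} and~\ref{c:toric}]\label{t:B}
If $\CC[V]^\Gamma=\CC$, then Theorem~\ref{t:A} applies to the Euler class
$\rho=e(V/V_0)$. If moreover $G$ is a torus, then $\sigma^w$ exists and the
resulting $I$-function is the hypergeometric series \eqref{e:toric}.
\end{theorem}

For a torus this is \cite[Theorem~1.4]{Sh}. The first assertion extends it to
all reductive groups.

\subsection{The method and earlier work}

Let $P_n$ be the series of equivariant graph space integrals \eqref{e:Pn}, in
which the $n$th power of the cotangent class $\psi$ is inserted. It has no
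negative powers of $z$. Writing $S^Y=1+\sum_{n\ge0}S_nz^{-n-1}$, we show that
\[
P_{n+1}=zP_n+S_nP_0
\qquad\text{and}\qquad
\lim_{n\to\infty}z^{-n}P_n=z\partial_\rho\II^Y .
\]
The recursion holds because $\psi-z$ is the class of the boundary. The limit
holds because $\psi$ is nilpotent on the boundary and equals $z$ on the fixed
locus that defines $\II^Y$. Telescoping gives
$z\partial_\rho\II^Y=S^YP_0$, which is the heart of the theorem.

This identity, with the same $P_0$, is \cite[Proposition~6.14]{Sh}. It is a
version of the Birkhoff factorization of Ciocan-Fontanine--Kim
\cite[\S5.4]{CK1}; see also \cite{CK2,CCK,KL}. The proof used there evaluates
every fixed locus of the graph space to express $P_0$ through the adjoint of
$S^Y$. It then inverts the adjoint by a unitarity theorem, which needs a second
localization on another graph space. Our contribution is to remove both steps.

The divisor relation we use is Gathmann's tangency relation \cite{Ga}, in the
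case of degree one maps to $\PP^1$. Battistella--Nabijou \cite{BN} adapted
Gathmann's relation to toric quasimaps, and a similar description of the
boundary underlies relative localization \cite{GV}. Powers of $\psi$ also drive
the recursions of Wang \cite{Wa}, on different auxiliary spaces. The passage
from quasimaps to the GLSM rests on the triviality of $\omega_{\log}$ on a
two-pointed chain. That idea is Shoemaker's, and we include a short proof. We
take only definitions from \cite{Sh}.

\subsection{Plan of paper}

Section~\ref{s:setup} fixes notation. Section~\ref{s:two} lists the
foundational results we use and compares the two-pointed invariants.
Section~\ref{s:gf} proves Theorems~\ref{t:A} and~\ref{t:B}.
Section~\ref{s:ex} gives two examples and compares the argument with the
original one.

\section{GLSM setup and the state space}\label{s:setup}

\subsection{Setup}

\begin{definition}
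A \emph{GLSM} $(V,G,\theta,w)$ consists of:
\begin{enumerate}
\item a finite-dimensional vector space $V=\bigoplus_{0\le i\le d_w}V_i$,
graded by a one-dimensional torus $\CC^*_R\subset GL(V)$;
\item a reductive group $G\subset GL(V)$ commuting with $\CC^*_R$, such that
$G\cap\CC^*_R=\langle J\rangle$ has order $d_w$;
\item a rational character $\theta$ of $G$ whose semistable locus equals its
stable locus and is preserved by $\CC^*_R$;
\item a $G$-invariant polynomial $w$, homogeneous of degree $d_w>0$, whose
critical locus in $Y=[V^{ss}/G]$ is nonempty and proper.
\end{enumerate}
\end{definition}

Put $\Gamma=G\cdot\CC^*_R$ and $\bar G=G/\langle J\rangle=\Gamma/\CC^*_R$.
The character $\xi(g\lambda)=\lambda^{d_w}$ of $\Gamma$ has kernel $G$.

\subsection{The state space}

We use complex coefficients, and $H_*$ denotes Borel--Moore homology. Let $IY$
be the inertia stack and $\bI$ its rigidification. Let $\iota$ be the inversion
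and $r$ the locally constant function giving the order of the group element.
Write $H=H^*(IY)=H^*(\bI)$, and $H_c$ for the compactly supported version. The
pairing $\langle a,b\rangle=\int_{IY}a\cup\iota^*b$ of $H_c$ with $H$ is
perfect.

The \emph{compact type} subspace $H_\ct\subset H$ is the image of $H_c$. Under
Poincar\'e duality it consists of the classes of compact cycles. For
$a\in H_\ct$, let $\tilde a\in H_c$ denote any preimage. If $a,b\in H_\ct$,
then $\langle\tilde a,b\rangle=\int_{IY}a\cup\iota^*\tilde b$ does not depend on
$\tilde a$. This pairing on $H_\ct$ is perfect, since a nonzero $b$ pairs
nontrivially with some element of $H_c$.

For a proper map $f\colon X\to\bI$, define $f_!\colon H_*(X)\to H$ by
$f_!\zeta=\iota_*(r\,f_*\zeta)$, using Poincar\'e duality on $\bI$. Since
$IY\to\bI$ has degree $1/r$,
\begin{equation}\label{e:push}
\langle a,f_!\zeta\rangle=\int_\zeta f^*a\qquad(a\in H_c).
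\end{equation}

The \emph{GLSM state space} is $\cH=H^*(IY,w^{+\infty})$, where $w^{+\infty}$
is the locus $\operatorname{Re}w\gg0$. It has a natural map
$\phi^w\colon\cH\to H$. A smooth proper substack $Z\subset IY$ on which $w$
vanishes gives a Gysin map $H^*(Z)\to H^*(IY,IY\setminus Z)\to\cH$. The images
of these maps span the subspace $\cH_\ct$, and $\phi^w(\cH_\ct)\subset H_\ct$.

\begin{assumption}[{\cite[Assumption~6.4]{Sh}}]\label{a:split}
The map $\phi^w\colon\cH_\ct\to H_\ct$ is surjective. We fix any linear section
$\sigma^w\colon H_\ct\to\cH_\ct$.
\end{assumption}

\section{Genus zero, two marked points}\label{s:two}

\subsection{Review of quasimaps}\label{ss:review}

All curves have genus zero. A \emph{quasimap with $k$ light points} consists of
a twisted curve $C$ with heavy markings, a principal $G$-bundle $\cP$ with
$C\to BG$ representable, a section $u$ of $\cP\times_GV$, and points
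$y_1,\dots,y_k\in C$. Nodes and heavy markings are called \emph{special}. We
require that $u$ be unstable at only finitely many points, the \emph{base
points}, and that neither these nor the $y_j$ be special. The quasimap is
\emph{$0^+$-stable} if:
\begin{itemize}
\item[($*$)] every component has at least two special points, and a component
with exactly two has positive $\theta$-degree or carries a light point.
\end{itemize}
We record $y_j$ as the line bundle $\mathcal O(y_j)$ with its section. The data
then form a map $f\colon C\to\mathfrak X=[V/G]\times[\CC/\CC^*]^k$.

Let $Q_{d,k}$ be the stack of $0^+$-stable quasimaps of degree $d$ with two
heavy markings $p_1,p_2$. The \emph{graph space} $M_{d,k}$ parametrizes
quasimaps with one heavy marking $p$ and a degree one map
$\varphi\colon C\to\PP^1$, with ($*$) imposed only on the components contracted
by $\varphi$. We regard $\varphi$, which is unobstructed, as part of the curve.
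Heavy markings give evaluation maps to $\bI$ and cotangent classes of the
coarse curve. These are written $\ev_i,\psi_i$ on $Q_{d,k}$ and $\ev,\psi$ on
$M_{d,k}$. Light markings give maps $\hev_j$ to $[V/G]$.

We use the following foundational results.
\begin{enumerate}
\item[(F1)] Both stacks are Deligne--Mumford and proper over
$\operatorname{Spec}\CC[V]^G$, so the heavy evaluation maps are proper. Their
virtual classes come from the obstruction theory $(R\pi_*\mathcal V)^\vee$
relative to the smooth stack of curves with bundles, where $\pi$ is the
universal curve and $\mathcal V=(\cP\times_GV)\oplus\bigoplus_j\mathcal O(y_j)$.
The same classes come from $(R\pi_*f^*\mathbb T_{\mathfrak X})^\vee$ relative to
the stack of curves \cite[Theorem~2.7, \S2.4.5, \S2.5]{CCK}.

\item[(F2)] A nonzero effective degree has $d(\theta)>0$, and only finitely
many effective degrees have $d(\theta)$ below a given bound
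\cite[\S2.3, \S2.4.3]{CCK}.

\item[(F3)] \emph{Localization.} For the $\CC^*$-action on $M=M_{d,k}$ induced
from $\PP^1$, the class $[M]^\vir$ is the sum of the pushforwards of
$[F]^\vir/e(N_F^\vir)$ over the components $F$ of the fixed locus
\cite{GP}, \cite[\S2.5.4]{CCK}.

\item[(F4)] \emph{Splitting.} The locus of quasimaps with a node of given type
is the fiber product over $\bI$ of the moduli spaces of the two halves, with
one evaluation map composed with $\iota$. The refined pullback of the virtual
class along the corresponding boundary divisor of twisted curves is $\Delta^!$
of the product of the two virtual classes. Here $\Delta$ is the diagonal of
$\bI$ \cite[\S5.2, Proposition~5.3.1]{AGV}.
\end{enumerate}

In \cite{AGV}, (F4) is stated for stable maps. Its proof applies to quasimaps
because nodes map to the open substack $Y\subset\mathfrak X$. Indeed, the stack
of curves with a chosen node is \'etale over the product of the stacks of the
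two halves $C',C''$. Normalizing the node gives, in families, a triangle
\[
R\Gamma(C,f^*\mathbb T_{\mathfrak X})\to
R\Gamma(C',f^*\mathbb T_{\mathfrak X})\oplus
R\Gamma(C'',f^*\mathbb T_{\mathfrak X})\to T_{\bI}
\]
by \cite[Lemma~3.6.1]{AGV}. Now (F4) is base change and functoriality of
virtual classes \cite[Propositions~7.2 and~7.5]{BF}.

\begin{remark}
In \cite{Sh} the marking gerbes carry sections, and integrals are multiplied by
the orders of these gerbes. The two changes cancel, so our invariants are the
same.
\end{remark}

\subsection{GLSM invariants}

The stack $Q^\LG_{d,k}$ is defined like $Q_{d,k}$, except that $\cP$ is a
principal $\Gamma$-bundle with an isomorphism
$\kappa\colon\cP\times_\Gamma\CC_\xi\cong\omega_{\log}$. Degrees are measured by
lifting rational characters of $G$ to $\Gamma$. The virtual class again comes
from $(R\pi_*\mathcal V)^\vee$, relative to the stack of curves with bundles and
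$\kappa$.

At $p_i$ the residue trivializes $\omega_{\log}$ and so reduces $\cP|_{p_i}$ to
$G$. This defines $\ev_i^\LG\colon Q^\LG_{d,k}\to\bI$. Evaluation at $y_j$,
followed by the projection $[V/\Gamma]\to[V_0/\bar G]$, defines $\hev_j^\LG$.

Since $w$ vanishes on $V_0$, there is a Gysin map
$j'_*\colon H^*([V_0/\bar G])\to H^*([V^J/\bar G],w^{+\infty})$. As in
\cite[\S5.2]{Sh}, a light insertion is a class presented in the form
$j'_*\beta$. The projection $\varpi\colon[V/G]\to[V_0/\bar G]$ is a vector
bundle followed by a finite gerbe, so $\varpi^*$ is an isomorphism. Each
$\alpha\in H^*([V/G])$ therefore gives a light insertion
$\tau(\alpha)=j'_*(\varpi^*)^{-1}\alpha$.

\begin{definition}\label{d:inv}
For $\gamma_1,\gamma_2\in\cH_\ct$, put $a_i=\phi^w(\gamma_i)$ and
\[
\langle\gamma_1\psi^n,\gamma_2\mid j'_*\beta_1,\dots,j'_*\beta_k\rangle^{(Y,w)}_d
=\int_{[Q^\LG_{d,k}]^\vir}(\ev_1^\LG)^*\tilde a_1\cdot(\ev_2^\LG)^*a_2\cdot
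\psi_1^n\prod_j(\hev_j^\LG)^*\beta_j .
\]
\end{definition}

The next proof shows in particular that $\ev_i^\LG$ is proper, so the integrand
has compact support.

\begin{proposition}\label{p:compare}
For $\alpha_1,\dots,\alpha_k\in H^*([V/G])$,
\[
\langle\gamma_1\psi^n,\gamma_2\mid\tau(\alpha_1),\dots,\tau(\alpha_k)\rangle^{(Y,w)}_d
=\int_{[Q_{d,k}]^\vir}\ev_1^*\tilde a_1\cdot\ev_2^*a_2\cdot
\psi_1^n\prod_j\hev_j^*\alpha_j .
\]
\end{proposition}

\begin{proof}
By ($*$), the curves on both sides are chains running from $p_1$ to $p_2$. On a
chain, $\omega_{\log}$ is pulled back from the coarse curve and has degree zero
on each component, so it is trivial. In a family of chains,
$\pi_*\omega_{\log}$ is therefore a line bundle, trivialized by the residue at
$p_1$. This gives a canonical nowhere vanishing section $\Omega$ of
$\omega_{\log}$.

Thus $\kappa$ amounts to a section $\kappa^{-1}(\Omega)$ of $\cP/G$, that is,
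to a reduction of $\cP$ to $G$. Reduction preserves the associated bundles,
degrees, base points and representability. Hence $Q^\LG_{d,k}\cong Q_{d,k}$,
with the same obstruction theory and cotangent classes, and
$\hev_j^\LG=\varpi\circ\hev_j$.

The residue of $\Omega$ at $p_i$ is a nonzero constant. So the two reductions
of $\cP|_{p_i}$ differ by a constant element of the central subgroup $\CC^*_R$,
and $\ev_i^\LG$ is $\ev_i$ followed by the action of such an element. As
$\CC^*_R$ is connected, it acts trivially on $H$ and $H_c$.
\end{proof}

\section{Generating functions}\label{s:gf}

\subsection{The $S$-operator}

Let $\bt=\sum_jt^jT_j$ be a finite sum, with $T_j\in H^*([V/G])$ and formal
variables $t^j$. We work with power series in the $t^j$ and in $q^d$, for $d$
effective, whose coefficients are Laurent polynomials in $z$. Polynomiality in
$z$, compact type and limits are all understood coefficient by coefficient.

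\begin{definition}\label{d:S}
The quasimap $S$-operator is $S^Y=1+\sum_{n\ge0}S_nz^{-n-1}$, where
\[
S_n(b)=\sum_{(d,k)\ne(0,0)}\frac{q^d}{k!}\,(\ev_1)_!\Big(\ev_2^*b\cdot\psi_1^n
\prod_{j=1}^k\hev_j^*\bt\cap[Q_{d,k}]^\vir\Big).
\]
Choose bases $\{e_i\}$, $\{e^i\}$ of $H_\ct$ with
$\langle\tilde e^i,e_j\rangle=\delta^i_j$. For a formal light insertion
$\mathbf s$ and $\gamma\in\cH_\ct$, the GLSM $S$-operator is
\[
S^{(Y,w)}(\mathbf s)(\gamma)=\sum_i\sigma^w(e_i)\sum_{d,k}\frac{q^d}{k!}
\Big\langle\frac{\sigma^w(e^i)}{z-\psi},\gamma\ \Big|\
\underbrace{\mathbf s,\dots,\mathbf s}_k\Big\rangle_d^{(Y,w)} .
\]
The unstable bracket, with $(d,k)=(0,0)$, is the pairing
$\langle\tilde e^i,\phi^w\gamma\rangle$. Both operators are extended linearly in
$q$, $t^j$ and $z$.
\end{definition}

\begin{lemma}\label{l:S}
The operator $S^Y$ preserves compact type, and
$S^{(Y,w)}(\tau(\bt))\circ\sigma^w=\sigma^w\circ S^Y$ on series of compact type.
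\end{lemma}

\begin{proof}
Let $b\in H_\ct$. As $\ev_2$ is proper, $\ev_2^*\tilde b$ has compact support.
So each coefficient of $S_n(b)$ is the class of a compact cycle, which proves
the first claim. By Proposition~\ref{p:compare} and \eqref{e:push},
\[
S^{(Y,w)}(\tau(\bt))(\sigma^wb)
=\sum_i\sigma^w(e_i)\,\langle\tilde e^i,S^Yb\rangle=\sigma^w(S^Yb).\qedhere
\]
\end{proof}

\subsection{$I$-functions}

\begin{definition}[{\cite[Definition~6.11]{Sh}}]\label{d:I}
A \emph{GLSM $I$-function} is a series $S^{(Y,w)}(\mathbf s)(P)$, where
$\mathbf s$ is a power series in the $t^j$ without constant term and $P$ has
coefficients in $\cH_\ct[z]$.
\end{definition}

Let $\CC^*$ act on $\PP^1$ with tangent weight $z$ at $0$ and $-z$ at $\infty$.
The equivariant point classes satisfy
\begin{equation}\label{e:P1}
[0]\big|_0=z,\qquad[0]\cdot[\infty]=0,\qquad
c_1(T\PP^1)\cdot[\infty]=-z\,[\infty].
\end{equation}
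The induced action on $M_{d,k}$ changes only $\varphi$. So $\ev$ and $\hev_j$
are invariant, and the map $\varphi_p=\varphi(p)\colon M_{d,k}\to\PP^1$ is
equivariant. All classes on $M_{d,k}$ will be equivariant.

Let $F_{d,k}$ be the part of the fixed locus where $C$ is irreducible and
$\varphi(p)=\infty$. There all base points and light points lie over $0$, since
they are fixed and distinct from $p$. The \emph{big $I$-function} of
\cite{CK2,CCK}, in the form used in \cite[\S6.2]{Sh}, is
\[
\II^Y(q,\bt,z)=\sum_{d,k}\frac{q^d}{k!}\,\ev_!\left(
\frac{\varphi_p^*[\infty]\prod_{j=1}^k\hev_j^*\bt\cap[F_{d,k}]^\vir}
{e(N^\vir_{F_{d,k}})}\right).
\]
Put $\partial_\rho\II^Y=\frac{\partial}{\partial s}\II^Y(q,\bt+s\rho,z)|_{s=0}$.

We first describe the boundary of $M=M_{d,k}$. By ($*$), each curve is a chain
$C_0\cup\dots\cup C_m$, where $\varphi$ has degree one on $C_0$ and $p\in C_m$.
A node has \emph{type} $a=(d',A)\neq(0,\emptyset)$ if the half containing $p$
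has degree $d'$ and carries the set $A$ of light points. The curves with a node
of type $a$ form the invariant closed substack
\[
g_a\colon D_a=Q_{d',A}\times_{\bI}M_{d-d',A^c}\hookrightarrow M .
\]
The fiber product is taken along $\ev_2$ and $\iota\circ\ev$, and $\CC^*$ acts
trivially on the first factor. Put
$[D_a]^\vir=\Delta^!([Q_{d',A}]^\vir\times[M_{d-d',A^c}]^\vir)$, and let $r$
denote the order of the node.

\begin{lemma}\label{l:div}
We have
$\big(\psi+\varphi_p^*c_1(T\PP^1)\big)\cap[M]^\vir
=\sum_ag_{a*}\big(r\,[D_a]^\vir\big)$.
\end{lemma}

\begin{proof}
Work on the smooth stack of chains $(C,p,\varphi)$ with bundles satisfying the
stability condition. The derivative of $\varphi$ at $p$, taken on the coarse
curve, is an invariant section of a line bundle with first Chern class
$\psi+\varphi_p^*c_1(T\PP^1)$.

Near a given chain, the coarse curves have equations $v_{i-1}=s_iv_i$ for
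$1\le i\le m$. Here $v_i$ is a coordinate on $C_i$, the marking is $v_m=0$, and
$\varphi$ is a M\"obius transformation of $v_0=s_1\cdots s_mv_m$. The
derivative is therefore a unit times $s_1\cdots s_m$. At a twisted node of
order $r$, the function $s_i$ is the $r$th power of the smoothing parameter.
By stability, different nodes of a chain have different types. So the zero
divisor of the derivative is the sum over $a$ of $r$ times the smooth divisor
of curves with a node of type $a$. Now apply (F4).
\end{proof}

On $M_{d,k+1}$, label the light points $y_0,\dots,y_k$ and put
$\varphi_y=\varphi(y_0)$. Define
\begin{equation}\label{e:Pn}
\begin{split}
\Theta&=\varphi_p^*[\infty]\cdot\varphi_y^*[0]\cdot\hev_0^*\rho\cdot
\prod_{j=1}^k\hev_j^*\bt,\\
P_n&=\sum_{d,k}\frac{q^d}{k!}\,\ev_!\big(\psi^n\Theta\cap[M_{d,k+1}]^\vir\big).
\end{split}
\end{equation}
Since $\ev$ is proper and invariant, $P_n$ has coefficients in $H[z]$.

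\begin{proposition}\label{p:key}
For every $\rho\in H^*([V/G])$, we have $z\partial_\rho\II^Y=S^YP_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: $P_{n+1}-zP_n=S_nP_0$.}
Cap Lemma~\ref{l:div} for $M_{d,k+1}$ with $\psi^n\Theta$, apply $\ev_!$, and
sum with weights $q^d/k!$. By \eqref{e:P1}, the left side becomes
$P_{n+1}-zP_n$.

On the right side, consider $a=(d',A)$. If $y_0\in A$, then
$\varphi_y=\varphi_p$ on $D_a$, so $\Theta$ vanishes there by \eqref{e:P1}.
Otherwise $\psi^n\Theta$ restricts to the product of
$\psi_1^n\prod_{y_j\in A}\hev_j^*\bt$ on the first factor and the class $\Theta$
of the second factor. For classes $\zeta,\zeta'$ on the two factors, the
projection $\mathrm{pr}$ to the first satisfies
\[
\mathrm{pr}_*\big(r\,\Delta^!(\zeta\times\zeta')\big)
=\ev_2^*(\ev_!\zeta')\cap\zeta ,
\]
because $\Delta^!$ commutes with proper pushforward. Apply $(\ev_1)_!$ to this.
There are $\binom k{k'}$ sets $A$ of size $k'$, and
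$\binom k{k'}/k!=1/(k'!\,(k-k')!)$. The sum is therefore $S_nP_0$.

\emph{Step 2: $z^{-n}P_n\to z\partial_\rho\II^Y$.}
Fix $(d,k)$ and apply (F3) to the corresponding term of $P_n$. On a connected
component of the fixed locus, $\psi$ is the weight of the cotangent line plus a
nilpotent class. Suppose the component meets some $D_a$. On $D_a$ the cotangent
line is pulled back from the first factor, so the weight is zero. Such a
component contributes nothing once $n$ is large.

On the other components $C$ is irreducible. Those with $\varphi(p)=0$ are
killed by $\varphi_p^*[\infty]$, and only $F_{d,k+1}$ remains. There $\psi=z$
and $\varphi_y^*[0]=z$. So for large $n$ the $(d,k)$ term of $z^{-n}P_n$ is
\[
z\,\frac{q^d}{k!}\,\ev_!\left(
\frac{\varphi_p^*[\infty]\cdot\hev_0^*\rho\prod_{j=1}^k\hev_j^*\bt
\cap[F_{d,k+1}]^\vir}{e(N^\vir_{F_{d,k+1}})}\right).
\]
By symmetry in the light points, this is $z\partial_\rho$ of the $(d,k+1)$ term
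of $\II^Y$.

Finally, Step 1 gives $z^{-n}P_n=P_0+\sum_{m<n}z^{-m-1}S_mP_0$. Let
$n\to\infty$ and use Step 2.
\end{proof}

\begin{theorem}\label{t:main}
If $z\partial_\rho\II^Y$ is of compact type, then so is $P_0$, and
\[
\sigma^w(z\partial_\rho\II^Y)=S^{(Y,w)}(\tau(\bt))(\sigma^wP_0).
\]
In particular $\sigma^w(z\partial_\rho\II^Y)$ is a GLSM $I$-function.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:key}, $P_0=z\partial_\rho\II^Y-(S^Y-1)P_0$. Give $q^d$
weight $d(\theta)$ and each $t^j$ weight one. The operator $S^Y-1$ strictly
raises weight by (F2), and preserves compact type by Lemma~\ref{l:S}. Induction
on the weight shows that $P_0$ has coefficients in $H_\ct[z]$. Now apply
Lemma~\ref{l:S} to $P_0$.
\end{proof}

\subsection{Derivatives of compact type}

\begin{proposition}\label{p:ct}
Let $W\subset V$ be a $G$-subrepresentation with $\CC[W]^G=\CC$, and let
$\rho=e(V/W)$. Then $z\partial_\rho\II^Y$ is of compact type.
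\end{proposition}

\begin{proof}
The value $u(y_0)$ gives an invariant section of $\hev_0^*(V/W)$ on
$M_{d,k+1}$. So $\hev_0^*\rho\cap[M_{d,k+1}]^\vir$ is the pushforward of an
equivariant class on its zero locus $Z$ \cite[\S14.1]{Fu1}. A $G$-invariant
polynomial is constant along each curve, and is constant on $W$. Hence $\ev(Z)$
lies in the fiber $K$ of $\bI\to\operatorname{Spec}\CC[V]^G$ over the image of
the origin. The coefficients of $P_0$ thus come from $H_*(K)[z]$. Since $K$ is
compact, $P_0$ is of compact type, and so is $S^YP_0=z\partial_\rho\II^Y$.
\end{proof}

\begin{corollary}\label{c:general}
If $\CC[V]^\Gamma=\CC$ and $\rho=e(V/V_0)$, then
$\sigma^w(z\partial_\rho\II^Y)$ is a GLSM $I$-function.
\end{corollary}

\begin{proof}
The grading is nonnegative, so $\CC[V]^\Gamma=\CC[V_0]^G$. Apply
Proposition~\ref{p:ct} with $W=V_0$, and then Theorem~\ref{t:main}.
\end{proof}

\subsection{The toric case}

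Let $G$ be a torus, acting on the coordinates of $V$ by characters $\rho_i$,
and let $c_i$ be the $\CC^*_R$-weights. We first check that $\sigma^w$ exists,
by the usual shelling argument (compare \cite[\S5.2]{Fu2}).

\begin{lemma}\label{l:toric}
Assumption~\ref{a:split} holds when $G$ is a torus.
\end{lemma}

\begin{proof}
A component $X$ of $IY$ is $[U^{ss}/G]$ for a coordinate subspace $U\subset V$.
Its coarse space is the toric variety of the polyhedron
$\{b\in\RR_{\ge0}^{\dim U}:\sum b_i\rho_i=\theta\}$, which is simple because
semistable points are stable. Each face $\Phi$ gives a smooth substack
$X(\Phi)$, the quotient of a smaller coordinate subspace. If $\Phi$ is bounded,
then $X(\Phi)$ is proper. In that case $w$ is constant on the subspace, hence
zero. It suffices to show that the classes of these proper substacks span
$H_c^*(X)$.

Choose a generic linear form $\ell$ with positive coefficients. For a vertex
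$v$, let $\Phi_v^+$ and $\Phi_v^-$ be the faces spanned by the edges at $v$
along which $\ell$ increases and decreases, respectively. The face $\Phi_v^-$
lies in $\{\ell\le\ell(v)\}$, so it is bounded. The substack $X(\Phi_v^-)$
misses $X(\Phi_{v'}^+)$ if $\ell(v')>\ell(v)$, and meets $X(\Phi_v^+)$
transversally in one point. So the classes $[X(\Phi_v^-)]$ are independent in
$H^*_c(X)$.

Now group the torus orbits by the lowest vertex of the corresponding face. This
stratifies the coarse space by finite quotients of affine spaces, one for each
vertex. So $\dim H_c^*(X)$ is at most the number of vertices, and the classes
above form a basis.
\end{proof}

Identify characters with their first Chern classes and put $d_i=d(\rho_i)$. The
ring $H^*([V/G])$ consists of polynomials in the characters. For such a
polynomial $\alpha$, let $\alpha_d$ be the result of replacing each character
$\eta$ by $\eta+d(\eta)z$. Let $g_d=(e^{2\pi\sqrt{-1}d_i})_i\in G$, and let
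$\mathbf 1_g$ be the unit of the sector of $g$. The residues defining $\II^Y$
are evaluated in \cite[Remark~4.3, \S5]{CCK}:
\begin{equation}\label{e:IY}
\II^Y=\sum_dq^de^{\bt_d/z}\prod_i
\frac{\prod_{d_i\le\nu<0}(\rho_i+(d_i-\nu)z)}
{\prod_{0\le\nu<d_i}(\rho_i+(d_i-\nu)z)}\,\mathbf 1_{g_d^{-1}},
\end{equation}
where $d$ runs over effective degrees and $\nu$ over integers.

\begin{corollary}\label{c:toric}
If $G$ is a torus and $\CC[V]^\Gamma=\CC$, then
\begin{multline}\label{e:toric}
\II^{(Y,w)}=\sum_dq^d\,\sigma^w\Bigg(e^{\bt_d/z}
\prod_{i:\,c_i\ne0}
\frac{\prod_{d_i\le\nu\le0}(\rho_i+(d_i-\nu)z)}
{\prod_{0<\nu<d_i}(\rho_i+(d_i-\nu)z)}\\
\times\prod_{i:\,c_i=0}
\frac{\prod_{d_i\le\nu<0}(\rho_i+(d_i-\nu)z)}
{\prod_{0\le\nu<d_i}(\rho_i+(d_i-\nu)z)}\,\mathbf 1_{g_d^{-1}}\Bigg)
\end{multline}
is a GLSM $I$-function.
\end{corollary}

\begin{proof}
Here $\rho=e(V/V_0)=\prod_{c_i\ne0}\rho_i$. The operator $z\partial_\rho$
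multiplies the $q^d$ term of \eqref{e:IY} by
$\rho_d=\prod_{c_i\ne0}(\rho_i+d_iz)$. This adds the factor $\nu=0$ to the
numerator when $d_i\le0$, and cancels it from the denominator when $d_i>0$. So
\eqref{e:toric} is $\sigma^w(z\partial_\rho\II^Y)$, and Lemma~\ref{l:toric} and
Corollary~\ref{c:general} apply.
\end{proof}

In \cite{Sh} the exponential is displayed in front of $\sigma^w$. The proof
given there identifies that expression with $\sigma^w(z\partial_\rho\II^Y)$, so
it denotes the series \eqref{e:toric}.

\section{Examples and comparisons}\label{s:ex}

\subsection{Degree zero}

At $q=0$ we have $S^Y=e^{\bt/z}$ \cite{CK2} and $P_0=\rho$, with all classes
restricted to $Y$. The recursion gives
\[
z^{-n}P_n=\rho\sum_{k\le n}\frac{\bt^k}{k!\,z^k},
\]
which tends to $z\partial_\rho e^{\bt/z}$. The term $k=1$ can be checked
directly. The locus $\{\varphi_p=\infty,\ \varphi_y=0\}$ is $Y\times\PP^1$,
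where $\PP^1$ records the position of $y_1$. The class $\psi$ restricts to $z$
at $0$ and to zero at $\infty$. So $\int_{\PP^1}\psi^n$ equals $z^{n-1}$ for
$n\ge1$ and vanishes for $n=0$, as predicted.

\subsection{A nonabelian model}

Let $G=GL_2$, $\theta=\det$, $V_0=\operatorname{Hom}(\CC^7,\CC^2)$ and
$V_1=(\det^{-1})^{\oplus7}$. Let $w$ pair the coordinates of $V_1$ with seven
general linear forms in the Pl\"ucker coordinates. Then $Y$ is the total space
of $\mathcal O(-1)^{\oplus7}$ over $\operatorname{Gr}(2,7)$.
Assumption~\ref{a:split} holds by the Thom isomorphism, since $w$ vanishes on
the zero section. Corollary~\ref{c:general} gives a GLSM $I$-function with
$\rho=-c_1(\det)^7$. The toric criterion of \cite{Sh} does not cover this case.

\subsection{Comparison with the original proof}

Both proofs rest on (F1)--(F4) and, in the toric case, on \eqref{e:IY}. Beyond
these, the proof in \cite[\S6]{Sh} uses:
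\begin{enumerate}
\item the virtual classes and normal bundles of all fixed loci with $p$ over
$\infty$, to obtain $P_0=(S^Y)^*(-z)(z\partial_\rho\II^Y)$;
\item the unitarity theorem $(S^Y)^*(-z)=S^Y(z)^{-1}$, both to solve this
equation and to show that $P_0$ is of compact type;
\item in the toric case, an analysis of the supports of the terms of $\II^Y$,
by degree and by twisted sector.
\end{enumerate}
Here the first two are replaced by Lemma~\ref{l:div}, the nilpotence of $\psi$
on the boundary, and an induction on weight. The third is replaced by the
section $u(y_0)$ in Proposition~\ref{p:ct}, which does not require $G$ to be
abelian.

\end{document}
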